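\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Punctured spheres in ball quotients]{\bf An elementary approach to punctured spheres in complex hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Cerbo and Stover on punctured spheres in smooth toroidal compactifications $(X,D)$ of two dimensional ball quotients. One trace computation with $3\times 3$ matrices excludes $3$-punctured spheres, whether or not they are embedded. The statements about totally geodesic curves follow from the chain rule and the residue theorem. We also recover the sharp ampleness range for $K_X+\alpha D$.
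\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\PU(2,1)$ be a torsion-free nonuniform lattice whose parabolic elements are rotation-free. We write $X$ for the smooth toroidal compactification of $\B^2/\Gamma$ and $D$ for its boundary divisor, and call $(X,D)$ a \emph{ball quotient compactification}. By a \emph{totally geodesic curve} we mean a connected complete Riemann surface of finite area that is holomorphically and totally geodesically immersed in $X\ssm D=\B^2/\Gamma$.

Our goal is a simple proof of the following theorem of Di Cerbo and Stover \cite[Thm.\ 1.1]{DS19}. Part (2) is stated in a stronger form than theirs, which concerns smooth rational curves.

\begin{theorem}\label{thm:main}
The following hold for every ball quotient compactification $(X,D)$.
\begin{enumerate}
\item The number of cusps of an immersed totally geodesic curve in $X\ssm D$ is even.

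\item For every nonconstant holomorphic map $f:\pp^1\to X$, the set $f^{-1}(D)$ has at least four points. In particular, no smooth rational curve on $X$ intersects $X\ssm D$ in a $3$-punctured sphere.

\item The closure in $X$ of an embedded totally geodesic $4$-punctured sphere is an exceptional curve of the first kind, so $X$ is not minimal.

\item The closure in $X$ of an embedded totally geodesic $6$-punctured sphere is a smooth rational $(-2)$-curve, so $K_X$ is not ample.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{sec:spheres} and consists of two independent computations. For (2), the monodromy around each puncture is a positive transvection of $\cc^3$, and a product of one, two or three of these is never scalar. For the other parts, we show that on a complex line $\{w=0\}$ in the ball the tensor $(dz\wedge dw)^2/dz^3$ is independent of the coordinates up to a constant. This makes a certain line bundle on the compactified curve flat, and (1), (3) and (4) are read off from the vanishing of its degree.

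In \cite{DS19}, parts (1), (3) and (4) are derived from a curvature inequality, the finite volume Gauss--Bonnet theorem, Mumford's proportionality theorem \cite{Mum77}, and a lemma of Holzapfel on closures of geodesic curves. Immersed curves are reduced to embedded ones by subgroup separability. Part (2) is derived from the relative proportionality inequality of M\"uller-Stach, Viehweg and Zuo \cite{MVZ09} and a case analysis of ruled surfaces. None of this is needed for our proof of Theorem \ref{thm:main}. All that we use about $X$ is the local coordinates along $D$ by which it is defined.

\medskip

Part (2) also leads quickly to the ampleness theorem \cite[Thm.\ 1.2]{DS19}, which we deduce in \S\ref{sec:ample}.

\begin{theorem}\label{thm:ample}
For every ball quotient compactification $(X,D)$, the divisor $K_X+\alpha D$ is nef when $\alpha=\frac14$ and ample when $\frac14<\alpha<1$. There are examples in which $K_X+\frac14D$ is not ample.
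\end{theorem}

Several of our ingredients have a history. The degree formula in Proposition \ref{prop:degree} is the equality case of relative proportionality \cite{BHH87,MVZ09}, so it is not new. Our derivation adapts the classical computation of the degree of a bundle of modular forms from its factor of automorphy. The resulting parity statement parallels the fact that a torsion-free Fuchsian lattice has a lift to $\SL_2(\rr)$ that is unipotent at all cusps exactly when the number of cusps is even; see \cite{Kuc15}. The coordinates at a cusp are those of \cite[\S2]{BT18}, and Memariansorkhabi and Yeung \cite{MY26} make the computation of Lemma \ref{lem:local} for a particular modular curve. Traces of products of unipotent elements are a standard tool in complex hyperbolic geometry; see for instance \cite{KP23}. Finally, part (2) is reminiscent of Beauville's theorem that a nontrivial semistable family of curves over $\pp^1$ has at least four singular fibers \cite{Bea81}. We have not seen the trace argument applied to rational curves on $X$ before.

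\section{Punctured spheres and totally geodesic curves}\label{sec:spheres}

We begin with the construction of $X$. Give $\cc^3$ the Hermitian form
\[
\langle x,y\rangle=x_2\overline{y}_2+\tfrac{i}{2}\,(x_1\overline{y}_3-x_3\overline{y}_1)
\]
of signature $(2,1)$. Its negative lines form the ball
\[
\B^2=\{[z:w:1]\ :\ \im z>|w|^2\},
\]
and we put $\infty=[1:0:0]$. We call $(z,w)$, as well as its composition with any element of $\PU(2,1)$, a system of \emph{Siegel coordinates}. A \emph{complex line} is a nonempty intersection of $\B^2$ with a projective line. The group $\PU(2,1)$ is transitive on complex lines, and those with $\infty$ in their boundary are the sets $\{w=\text{const}\}$.

Let $\xi$ be a parabolic fixed point of $\Gamma$. Since parabolic elements are rotation-free, there are Siegel coordinates in which $\xi=\infty$, the stabilizer $\Gamma_\xi$ consists of Heisenberg translations
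\begin{equation}\label{eq:heis}
(z,w)\longmapsto(z+2i\overline{\tau}w+i|\tau|^2+r,\ w+\tau),\qquad \tau\in\cc,\ r\in\rr,
\end{equation}
and the elements of $\Gamma_\xi$ with $\tau=0$ are exactly the maps $(z,w)\mapsto(z+m,w)$ with $m\in\zz$. We call these \emph{cusp coordinates} at $\xi$. They remain so after composition with any Heisenberg translation.

For large $R$, the quotient of $\{\im z-|w|^2>R\}$ by $\Gamma_\xi$ embeds in $\B^2/\Gamma$. It is a bundle of punctured discs over an elliptic curve, and its fibers come from the complex lines through $\xi$. One obtains $X$ by filling in the centers of these discs, once for each $\Gamma$-orbit of points $\xi$. Thus $D$ is a disjoint union of elliptic curves, and near each of its points $X$ has local coordinates
\begin{equation}\label{eq:chart}
(q,w),\qquad q=e^{2\pi iz},\qquad D=\{q=0\}.
\end{equation}
See \cite{AMRT10,Mok12}, or \cite[\S2]{BT18} for these formulas.

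\medskip

We first treat rational curves. For a vector $p\in\cc^3$ with $\langle p,p\rangle=0$, define
\[
N_p(x)=i\langle x,p\rangle\,p,\qquad T_p=I+N_p.
\]
Then $N_p^2=0$ and $T_p\in\U(2,1)$, and $AT_pA^{-1}=T_{Ap}$ for all $A\in\U(2,1)$. We allow $p=0$, and call $T_p$ a \emph{positive transvection} if $p\neq0$. For $m>0$ and $p=(\sqrt{2m},0,0)$ we have $N_p(x)=(mx_3,0,0)$, so $T_p$ acts on the ball by $(z,w)\mapsto(z+m,w)$. Hence every conjugate of this map in $\PU(2,1)$ is represented by a positive transvection.

\begin{lemma}\label{lem:trace}
If $T_{p_1}T_{p_2}T_{p_3}$ is a scalar matrix, then $p_1=p_2=p_3=0$.
\end{lemma}

\begin{proof}
Write $N_j=N_{p_j}$. The hypothesis says that
\[
(I+N_1)(I+N_2)=\lambda(I-N_3)
\]
for some $\lambda\in\cc$. There is a nonzero vector in $\cc^3$ orthogonal to $p_1$ and $p_2$, and the left side fixes it. The only eigenvalue of the right side is $\lambda$. Therefore $\lambda=1$ and
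\[
N_1+N_2+N_3+N_1N_2=0.
\]
Now $\tr N_j=0$ and $N_1N_2(x)=-\langle x,p_2\rangle\langle p_2,p_1\rangle p_1$, so taking traces gives $|\langle p_1,p_2\rangle|^2=0$. Thus $N_1N_2=0$, and for every $x\in\cc^3$,
\[
0=\big\langle (N_1+N_2+N_3)x,\,x\big\rangle=i\sum_{j=1}^3|\langle x,p_j\rangle|^2 .
\]
Since the form is nondegenerate, each $p_j$ is zero.
\end{proof}

\begin{proposition}\label{prop:four}
A holomorphic map $f:\pp^1\to X$ for which $S=f^{-1}(D)$ has at most three points is constant.
\end{proposition}

\begin{proof}
If $S$ is empty, then $f$ lifts to $\B^2$ and so is constant. Suppose that $S=\{s_1,\dots,s_k\}$ with $1\le k\le3$. Choose $\gamma_1,\dots,\gamma_k\in\pi_1(\pp^1\ssm S)$ with $\gamma_1\cdots\gamma_k=1$, where $\gamma_j$ is freely homotopic to a small counterclockwise circle around $s_j$.

In the chart \eqref{eq:chart} at $f(s_j)$, the holomorphic function $q\circ f$ vanishes at $s_j$ to some order $m_j\ge1$. Along a lift to $\B^2$ of the image of the circle, $z=\frac{1}{2\pi i}\log q$ therefore increases by $m_j$, while $w$ returns to its initial value. So $f_*\gamma_j\in\Gamma$ is conjugate in $\PU(2,1)$ to $(z,w)\mapsto(z+m_j,w)$, and is represented by $T_{p_j}$ with $p_j\neq0$. Put $p_j=0$ for $k<j\le3$. Then $T_{p_1}T_{p_2}T_{p_3}$ is scalar, contrary to Lemma \ref{lem:trace}.
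\end{proof}

\medskip

Next we turn to a totally geodesic curve $f:C_0\to X\ssm D$. Passing to universal covers, we have $C_0=H/\Delta$, where $H\subset\B^2$ is a complex line, $\Delta\subset\Gamma$ preserves $H$, and $f$ is induced by the inclusion of $H$. Being a hyperbolic surface of finite area, $C_0$ is the complement of a finite set $S$ of cusps in a compact Riemann surface $C$. Let $g$ be the genus of $C$ and $k=|S|$. We say that Siegel coordinates are \emph{adapted} if $H=\{w=0\}$.

\begin{lemma}\label{lem:local}
For each $s\in S$ there are adapted cusp coordinates $(z,w)$ and an integer $m\ge1$ such that $t=e^{2\pi iz/m}$ is a local coordinate on $C$ centered at $s$ and, in the chart \eqref{eq:chart},
\[
f(t)=(t^m,0).
\]
In particular, $f$ extends to a holomorphic map $f:C\to X$.
\end{lemma}

\begin{proof}
The cusp $s$ corresponds to the fixed point $\xi\in\partial H$ of an element of $\Delta$ that is parabolic on $H$. This element moves points by arbitrarily small distances and fixes no point of $\B^2$, so it is parabolic on $\B^2$. In cusp coordinates at $\xi$ we have $H=\{w=\text{const}\}$, and after a Heisenberg translation $H=\{w=0\}$. A map \eqref{eq:heis} preserves this line only when $\tau=0$. Hence the stabilizer of $\xi$ in $\Delta$ is generated by $(z,w)\mapsto(z+m,w)$ for an integer $m\ge1$. Then $t=e^{2\pi iz/m}$ is the usual coordinate at the cusp $s$, and $q=t^m$ and $w=0$ along the curve.
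\end{proof}

\begin{proposition}\label{prop:degree}
Every immersed totally geodesic curve satisfies
\[
2\deg f^*(K_X+D)=3(2g-2+k).
\]
\end{proposition}

\begin{proof}
We must show that the line bundle
\[
L=f^*\OO_X(K_X+D)^{\otimes2}\otimes\OO_C(K_C+S)^{\otimes(-3)}
\]
has degree zero. Each system of adapted coordinates gives a nowhere vanishing section
\[
\sigma=(dz\wedge dw)^{\otimes 2}\otimes(dz|_H)^{\otimes(-3)}
\]
of the pullback of $L$ to $H$. Two adapted systems differ by a unitary matrix that preserves the plane $\{x_2=0\}$, and hence also its orthogonal complement, the $x_2$-axis. After scaling the matrix, the change of coordinates is
\[
z'=\frac{az+b}{cz+d},\qquad w'=\frac{\mu w}{cz+d},\qquad ad-bc=1,\quad \mu\in\cc^*.
\]
Consequently
\[
dz'=\frac{dz}{(cz+d)^2},\qquad dz'\wedge dw'=\frac{\mu\,dz\wedge dw}{(cz+d)^3},\qquad \sigma'=\mu^2\sigma .
\]
So $\sigma$ is unique up to a constant factor. Elements of $\Delta$ carry adapted coordinates to adapted coordinates. Thus $\sigma$ provides local frames for $L$ on $C_0$ whose ratios are locally constant.

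At $s\in S$, use the coordinates of Lemma \ref{lem:local}. The forms
\[
dz\wedge dw=\frac{1}{2\pi i}\,\frac{dq}{q}\wedge dw,\qquad dz|_H=\frac{m}{2\pi i}\,\frac{dt}{t}
\]
generate $\OO_X(K_X+D)$ near $f(s)$ and $\OO_C(K_C+S)$ near $s$, respectively. Hence $\sigma$ extends to a frame for $L$ at $s$.

We have now covered $C$ by local frames $\sigma_j$ with locally constant ratios. Write a nonzero meromorphic section of $L$ locally as $h_j\sigma_j$. The forms $dh_j/h_j$ glue to a meromorphic $1$-form on $C$, and the sum of its residues is $\deg L$. By the residue theorem, $\deg L=0$.
\end{proof}

\begin{corollary}\label{cor:embedded}
If $f$ is injective on $C_0$, then it embeds $C$ in $X$ transversally to $D$, and
\[
K_X\cdot C=3(g-1)+\frac k2,\qquad C^2=1-g-\frac k2 .
\]
\end{corollary}

\begin{proof}
Injectivity forces $m=1$ in Lemma \ref{lem:local}. So near each $s\in S$, the map $f$ parametrizes the fiber through $f(s)$ of the disc bundle around $D$. Two cusps with the same image would parametrize the same fiber, contradicting injectivity on $C_0$. Thus $f:C\to X$ is an injective immersion transverse to $D$, and $D\cdot C=k$. Proposition \ref{prop:degree} gives the first formula, and the adjunction formula $K_X\cdot C+C^2=2g-2$ gives the second.
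\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reducing Proposition \ref{prop:degree} modulo $2$ proves (1), and (2) is Proposition \ref{prop:four}. For (3) and (4), apply Corollary \ref{cor:embedded} with $g=0$. The closure $C$ is a smooth rational curve. If $k=4$, then $C^2=K_X\cdot C=-1$, so $C$ is exceptional. If $k=6$, then $C^2=-2$ and $K_X\cdot C=0$, so $K_X$ is not ample.
\end{proof}

We remark that the proofs of Lemma \ref{lem:trace} and Proposition \ref{prop:four} work unchanged for quotients of $\B^n$ with $n\ge2$ and rotation-free parabolic elements, taking $w\in\cc^{n-1}$. The number four is attained in each such dimension by the curves of \cite[Thm.\ C]{MY26}. For $n=1$ there need not be a nonzero vector orthogonal to both $p_1$ and $p_2$, and indeed the $3$-punctured sphere is a quotient of $\B^1$.

\section{The ampleness range}\label{sec:ample}

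In this section we apply Theorem \ref{thm:main}(2). The reduction to exceptional curves follows \cite{DD15,DS19} and uses two standard results.

The first is that the components of $D$ have negative self-intersection, while $K_X+D$ is nef, has positive degree on every irreducible curve not contained in $D$, and satisfies $(K_X+D)^2=3e(X)>0$. Here $e$ is the Euler number. See \cite{Mum77,Mok12}.

The second is the cone theorem for surfaces \cite[Thms.\ 1.24 and 1.28]{KM98}. It says that, unless $X$ is $\pp^2$ or a $\pp^1$-bundle over a curve, the cone $\overline{\mathrm{NE}}(X)$ is generated by its part on which $K_X\ge0$ together with the exceptional curves of the first kind.

\begin{proof}[Proof of Theorem \ref{thm:ample}]
A $\pp^1$-bundle with positive Euler number is a Hirzebruch surface. Neither these surfaces nor $\pp^2$ contain an elliptic curve of negative self-intersection, so $X$ is not one of the exceptions in the cone theorem. The divisor
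\[
M=K_X+\tfrac14D=\tfrac34K_X+\tfrac14(K_X+D)
\]
is nonnegative on the part of $\overline{\mathrm{NE}}(X)$ where $K_X\ge0$. An exceptional curve $E$ has $D\cdot E\ge4$ by Theorem \ref{thm:main}(2), so $M\cdot E\ge0$. Therefore $M$ is nef.

For $\frac14<\alpha<1$, the divisor $K_X+\alpha D$ is a combination of the nef divisors $M$ and $K_X+D$ with positive coefficients. It thus has positive square, and positive degree on every irreducible curve not contained in $D$. On a component $D_j$ of $D$ its degree is $(\alpha-1)D_j^2>0$, by adjunction. The Nakai--Moishezon criterion gives ampleness for rational $\alpha$, and convexity of the ample cone gives it for real $\alpha$.

Finally, in Hirzebruch's example \cite{Hir84} (see also \cite{DS18}), $X$ is the blowup of an abelian surface at one point and $D$ is the proper transform of four smooth elliptic curves through that point. The exceptional curve $E$ has $D\cdot E=4$. Hence $M\cdot E=0$ and $M$ is not ample.
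\end{proof}

\end{document}
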